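\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}


\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the classification of decay rates for some
semilinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghisi, Gobbino and Haraux classified the decaying solutions of
$u'+Au=g$ in a Hilbert space, when $A$ is self-adjoint and nonnegative
with discrete spectrum, and $g$ is bounded by superlinear powers of
$u$. A non-zero solution either stays above a negative power of $t$,
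or is asymptotic to a single exponential mode of the linear equation.

We give a short proof of the complete statement, with the same
assumptions and the same sharp exponents. One linear differential
inequality separates the two regimes. One explicit estimate for the
linear equation then produces a non-zero asymptotic profile. No
Dirichlet quotient is differentiated, and backward uniqueness comes
out as a consequence instead of being an ingredient.

\vspace{3ex}

\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):}
35K58, 35K90, 35B40.
\end{abstract}

\section{Introduction}

The subject of this paper is the large time behavior of solutions to
the evolution inequality
\begin{equation}
|u'(t)+Au(t)|\leq K_{0}\left(|u(t)|^{1+p}+|A^{1/2}u(t)|^{1+q}\right),
\label{pbm:ineq}
\end{equation}
where $p$ and $q$ are positive, and $A$ is a nonnegative self-adjoint
operator with discrete spectrum, possibly with a kernel. A typical
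example is the equation $u_{t}-\Delta u+|u|^{p}u=0$ in a bounded domain
with Neumann boundary conditions.

For this example, Ben Arbi~\cite{ben-arbi} proved that a non-zero
solution is either \emph{slow}, with decay rate $t^{-1/p}$, or
\emph{fast}, with exponential decay. Much earlier, Foias and
Saut~\cite{fs} had shown that the exponential decay rates for the
Navier-Stokes equations are eigenvalues of the linear part. Ghisi,
Gobbino and Haraux~\cite[Theorem~2.1]{ggh} obtained both the slow-fast
alternative and the profile of fast solutions from (\ref{pbm:ineq})
alone. This is the main theorem of~\cite{ggh}, and the one that we
prove again here. We do not deal with the existence results which
accompany it.

The original proof is the only one we know in this generality. It
rests on five lemmas, and on differential inequalities for the three
Dirichlet quotients
$$\frac{|A^{1/2}u|^{2}}{|u|^{2}},\qquad
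\frac{|A^{1/2}u|^{2}}{|u|^{2+p}},\qquad
\frac{|A^{1/2}u|^{2}}{|u|^{2+2p}}.$$
The first quotient yields backward uniqueness, as
in~\cite{bt,ghidaglia}, so that one can divide by $|u|$. The second
one separates the two regimes, and the third one gives the sharp
estimate for slow solutions. Then the first quotient is used again to
bound fast solutions from below, and only afterwards can their rate be
identified. The extension to second order equations in~\cite{ggh:hyp}
relies on Dirichlet quotients as well.

We replace all this by two arguments.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item For a suitable $M$, the \emph{difference}
$|A^{1/2}u|^{2}-M|u|^{2+2p}$ satisfies a linear differential
inequality for large $t$, whether $u$ vanishes or not. Its sign
decides between slow and exponential decay, directly with the sharp
exponent.

\item If $u$ decays exponentially, we fix a small $\delta$, move the
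origin of time, and take the largest $a$ such that the norm of $u(t)$
is at most $2\delta e^{-at}$ for all $t\geq 0$. Since the constant
$2\delta$ is \emph{fixed}, $a$ is trivially finite. A linear estimate
shows that $u$, after subtraction of finitely many exponential modes,
satisfies the same bound with the same constant and a larger exponent.
Hence one of these modes is non-zero, and the slowest non-zero mode is
the profile.
\end{enumerate}

Several ingredients are borrowed. Following the sign of a linear
combination of two energies is the idea behind the ordinary
differential lemmas of Filippas and Kohn~\cite{fk} and of Merle and
Zaag~\cite{mz}, the latter of which Choi and Hung~\cite{ch} applied to
slow solutions of geometric equations. The region where our difference
is negative appears in~\cite{ggh}, in the construction of slow
solutions. Our linear estimate starts from the classical
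Lyapunov-Perron formula (see~\cite{henry}), which is combined
in~\cite{ggh} with a maximal exponent, once that exponent is known to
be finite. Strehlke~\cite{strehlke} used variation of constants,
together with the decay of higher Sobolev norms, to exclude
super-exponential convergence of a rescaled mean curvature flow to a
sphere. What we have not found elsewhere is the maximization with a
fixed constant in~(2). It settles in one step the backward uniqueness
for fast solutions, the absence of super-exponential decay, and the
existence of a non-zero profile.

Section~\ref{sec:statements} contains the setting and the statement,
and Section~\ref{sec:proofs} the proof. In
Section~\ref{sec:applications} we recall how the result applies to
heat equations.

\section{Statements}\label{sec:statements}

\subsection{Notation and classical results}

We work in a real Hilbert space $H$, with norm $|x|$ and scalar product
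$\langle x,y\rangle$ (in the complex case, take the real part of the
scalar product). The operator $A$ is self-adjoint and nonnegative on
$H$, and we write
$$\|x\|:=\left(|x|^{2}+|A^{1/2}x|^{2}\right)^{1/2}$$
for the norm of $D(A^{1/2})$. Suppose that $g\in L^{2}((0,T),H)$ for
every $T>0$. As in~\cite{ggh}, a \emph{global solution} to
\begin{equation}
u'(t)+Au(t)=g(t)
\label{pbm:linear}
\end{equation}
is a function $u\in C^{0}([0,+\infty),D(A^{1/2}))$ which belongs to
$W^{1,2}((0,T),H)\cap L^{2}((0,T),D(A))$ for every $T>0$ and satisfies
(\ref{pbm:linear}) almost everywhere. All relations involving
time-derivatives are understood almost everywhere.

Besides the spectral theorem, we need only the standard energy
identities (see~\cite[Lemma~3.3 and Theorem~3.6]{brezis}).

\begin{thmbibl}[Linear equation -- Energy identities]
If $u$ is a global solution to (\ref{pbm:linear}), then $|u|^{2}$ and
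$|A^{1/2}u|^{2}$ are absolutely continuous on bounded intervals, and
\begin{align}
\left(|u|^{2}\right)' &= -2|A^{1/2}u|^{2}+2\langle u,g\rangle,
\label{eqn:energy-0}\\
\left(|A^{1/2}u|^{2}\right)' &= -2|Au|^{2}+2\langle Au,g\rangle
\leq -|Au|^{2}+|g|^{2}.
\label{eqn:energy-1}
\end{align}
\end{thmbibl}

We say that $A$ has \emph{discrete spectrum} if its spectrum consists
of finitely many eigenvalues, or of an increasing sequence of
eigenvalues. Multiplicities may be infinite. Since the spectrum is
closed, each bounded interval then contains finitely many eigenvalues.
In the sequel $\mu$ ranges over the distinct eigenvalues, and $x_{\mu}$
is the orthogonal projection of $x$ onto $\ker(A-\mu I)$. Thus
$$|x|^{2}=\sum_{\mu}|x_{\mu}|^{2},\qquad
\|x\|^{2}=\sum_{\mu}(1+\mu)|x_{\mu}|^{2}.$$
If $\nu$ is the least positive eigenvalue (take $\nu:=1$ when $A=0$),
the same expansion gives
\begin{equation}
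|Ax|^{2}\geq\nu|A^{1/2}x|^{2}\qquad\forall x\in D(A).
\label{est:nu}
\end{equation}

\subsection{Main result}

The following statement is Theorem~2.1 of~\cite{ggh}.

\begin{thm}[Classification of decay rates]\label{thm:main}
Let $A$ be a self-adjoint nonnegative operator on a Hilbert space $H$,
and let $u$ be a global solution to (\ref{pbm:linear}). Suppose that
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $A$ has discrete spectrum,
\item $\|u(t)\|\to 0$ as $t\to+\infty$,
\item for some $p>0$, $q>0$ and $K_{0}\geq 0$,
\begin{equation}
|g(t)|\leq K_{0}\left(|u(t)|^{1+p}+|A^{1/2}u(t)|^{1+q}\right)
\qquad\forall t\geq 0.
\label{hp:g}
\end{equation}
\end{enumerate}

Then $u$ belongs to exactly one of the three classes below.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item \emph{(Null solution)} $u(t)=0$ for all $t\geq 0$.

\item \emph{(Slow solutions)} For some $M_{1}>0$ and $M_{2}>0$,
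\begin{align}
|u(t)| &\geq M_{1}(1+t)^{-1/p} &&\forall t\geq 0,
\label{th:slow}\\
|A^{1/2}u(t)| &\leq M_{2}|u(t)|^{1+p} &&\forall t\geq 0.
\label{th:range}
\end{align}

\item \emph{(Spectral fast solutions)} For some eigenvalue $\lambda>0$
and some $v_{0}\neq 0$ with $Av_{0}=\lambda v_{0}$,
\begin{equation}
\lim_{t\to+\infty}e^{\gamma t}\left\|u(t)-v_{0}e^{-\lambda t}\right\|=0
\qquad\forall\gamma<\min\{\beta,(1+p)\lambda,(1+q)\lambda\}.
\label{th:fast}
\end{equation}
Here $\beta$ is the least eigenvalue greater than $\lambda$, or
$+\infty$ if there is none.
\end{enumerate}
\end{thm}

\begin{rmk}
The classical Dirichlet quotient gives backward uniqueness even under
the linear bound $|g|\leq K\|u\|$. Our argument does not cover that
case. It is shorter because it takes full advantage of the
superlinearity which the theorem assumes anyway.
\end{rmk}

\section{Proofs}\label{sec:proofs}

\subsection{An estimate for linear equations}

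Expansions such as the next one are classical. What matters here is
the explicit constant, which does not depend on the distance of
$\gamma$ or $b$ from the spectrum.

\begin{lemma}[Expansion in exponential modes]\label{lemma:linear}
Suppose that $A$ has discrete spectrum, and that $u$ is a global
solution to (\ref{pbm:linear}) with $|g(t)|\leq Ge^{-bt}$ for all
$t\geq 0$, where $G\geq 0$ and $b>0$.

Then the limit
\begin{equation}
z_{\mu}:=\lim_{t\to+\infty}e^{\mu t}u_{\mu}(t)\in\ker(A-\mu I)
\label{defn:z}
\end{equation}
exists for every eigenvalue $\mu<b$, and for every $\gamma\in(0,b)$ we
have
\begin{equation}
\biggl\|u(t)-\sum_{\mu\leq\gamma}z_{\mu}e^{-\mu t}\biggr\|\leq
\left(\|u(0)\|+G\,\frac{\sqrt{1+b}}{b-\gamma}\right)e^{-\gamma t}
\qquad\forall t\geq 0.
\label{th:linear}
\end{equation}
\end{lemma}

\step{Proof}
From $u_{\mu}'+\mu u_{\mu}=g_{\mu}$ we get
$$e^{\mu t}u_{\mu}(t)=u_{\mu}(0)+\int_{0}^{t}e^{\mu s}g_{\mu}(s)\,ds,$$
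which has a limit if $\mu<b$. Now fix $t\geq 0$. The same formula
shows that
$$u(t)-\sum_{\mu\leq\gamma}z_{\mu}e^{-\mu t}=
\sum_{\mu>\gamma}u_{\mu}(0)e^{-\mu t}+w,
\qquad
w_{\mu}=\pm\int_{J_{\mu}}e^{\mu(s-t)}g_{\mu}(s)\,ds,$$
with the minus sign and $J_{\mu}:=[t,+\infty)$ if $\mu\leq\gamma$, and
with the plus sign and $J_{\mu}:=[0,t]$ if $\mu>\gamma$. The sum on
the right has norm at most $\|u(0)\|e^{-\gamma t}$ in $D(A^{1/2})$, so
it remains to estimate $w$.

In both cases $(\mu-\gamma)(s-t)=-|\mu-\gamma||s-t|$ for
$s\in J_{\mu}$. Hence, by the Cauchy-Schwarz inequality,
$$e^{2\gamma t}|w_{\mu}|^{2}\leq
k_{\mu}\int_{0}^{+\infty}e^{(b+\gamma)s}|g_{\mu}(s)|^{2}\,ds,
\qquad
k_{\mu}:=\int_{J_{\mu}}e^{-2|\mu-\gamma||s-t|}\,e^{-(b-\gamma)s}\,ds.$$
Dropping either factor in the last integral we find that
$k_{\mu}\leq 1/(b-\gamma)$ and $|\mu-\gamma|k_{\mu}\leq 1$, and
therefore
$$(1+\mu)k_{\mu}\leq(1+\gamma)k_{\mu}+|\mu-\gamma|k_{\mu}\leq
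\frac{1+\gamma}{b-\gamma}+1=\frac{1+b}{b-\gamma}.$$
Summing over $\mu$ we conclude that
$$e^{2\gamma t}\|w\|^{2}\leq\frac{1+b}{b-\gamma}
\int_{0}^{+\infty}e^{(b+\gamma)s}|g(s)|^{2}\,ds\leq
G^{2}\,\frac{1+b}{(b-\gamma)^{2}},$$
which proves (\ref{th:linear}).\qed

\subsection{Proof of Theorem~\ref{thm:main}}

The three classes are disjoint, because (\ref{th:fast}) with
$\gamma=\lambda$ says that $e^{\lambda t}u(t)\to v_{0}\neq 0$. So we
assume that $u$ is not identically zero, and we show that it is slow or
fast. We first derive an alternative, and then treat its two cases.

The letter $C$ denotes positive constants independent of $t$. We set
$$E(t):=|A^{1/2}u(t)|^{2},\qquad Y(t):=|u(t)|^{2+2p},\qquad
r:=\min\{p,q\}.$$
Since $\|u\|$ is bounded, (\ref{hp:g}) provides a constant $K$ such
that
\begin{equation}
|g(t)|\leq K\|u(t)\|^{1+r}\qquad\forall t\geq 0.
\label{est:g}
\end{equation}

\subsubsection*{The alternative}

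By (\ref{hp:g}) we have $|g|^{2}\leq 2K_{0}^{2}(Y+E^{1+q})$, and in
particular $Y^{1/2}|g|\leq C(E+Y)$. From (\ref{eqn:energy-0}),
(\ref{eqn:energy-1}) and (\ref{est:nu}) we obtain that
$$E'\leq-\nu E+2K_{0}^{2}\left(Y+E^{1+q}\right),\qquad
|Y'|\leq(2+2p)|u|^{p}\left(|u|^{p}E+Y^{1/2}|g|\right).$$
As $E^{q}$ and $|u|^{p}$ tend to 0, there is a nonnegative function
$\ep(t)\to 0$ such that
$$E'\leq-\nu E+2K_{0}^{2}Y+\ep(t)(E+Y),\qquad
|Y'|\leq\ep(t)(E+Y).$$

Set $M:=1+8K_{0}^{2}/\nu$ and $F:=E-MY$, and choose $T_{0}$ such that
$(1+M)\ep(t)\leq\nu/4$ for $t\geq T_{0}$. In $[T_{0},+\infty)$ we then
have
\begin{equation}
\max\{E',F'\}\leq-\nu E+2K_{0}^{2}Y+\frac{\nu}{4}(E+Y)
=-\frac{\nu}{2}E-\frac{\nu}{4}F.
\label{est:key}
\end{equation}
There are two possibilities.
\begin{itemize}
\item $F(T_{1})<0$ for some $T_{1}\geq T_{0}$. By (\ref{est:key}) the
function $e^{\nu t/4}F(t)$ is nonincreasing in $[T_{0},+\infty)$, so
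that
\begin{equation}
E(t)<MY(t)\qquad\forall t\geq T_{1}.
\label{case:slow}
\end{equation}

\item $F\geq 0$ in $[T_{0},+\infty)$. In this half-line $Y\leq E/M$,
and (\ref{est:key}) gives $E'\leq-(\nu/2)E$. Thus both $E$ and $Y$
decay exponentially, and for some $c>0$
\begin{equation}
\lim_{t\to+\infty}e^{ct}\|u(t)\|=0.
\label{case:fast}
\end{equation}
\end{itemize}

\subsubsection*{Slow solutions}

Suppose that (\ref{case:slow}) holds. Then $u(t)\neq 0$ for
$t\geq T_{1}$. Moreover, (\ref{eqn:energy-0}), (\ref{eqn:energy-1})
and (\ref{est:g}) give
$$\left(\|u\|^{2}\right)'\leq 2|u||g|+|g|^{2}\leq C\|u\|^{2},$$
so a zero of $u$ before $T_{1}$ would force $u(T_{1})=0$. Therefore
$u$ never vanishes. The function $E/Y$ is continuous in $[0,T_{1}]$
and less than $M$ afterwards, and this proves (\ref{th:range}).

Since $\|u\|$ is bounded, (\ref{th:range}) and (\ref{hp:g}) imply that
$E\leq C|u|^{2+p}$ and $|g|\leq C|u|^{1+p}$. Hence, by
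(\ref{eqn:energy-0}),
$$\left(|u|^{-p}\right)'=p\,\frac{E-\langle u,g\rangle}{|u|^{2+p}}\leq C.$$
It follows that $|u(t)|^{-p}\leq C(1+t)$, which is (\ref{th:slow}).

\subsubsection*{Spectral fast solutions}

Suppose now that (\ref{case:fast}) holds.

\step{Choice of the initial time}
Consider the function
$$\Phi(a):=\frac{2\sqrt{1+(1+r)a}}{ra}\qquad(a>0),$$
which is decreasing. Fix $\delta>0$ so small that
\begin{equation}
K(2\delta)^{1+r}\Phi(c)\leq\delta
\qquad\mbox{and}\qquad
\delta<\sup_{t\geq 0}e^{ct}\|u(t)\|.
\label{defn:delta}
\end{equation}
By (\ref{case:fast}) and continuity, there is a last time $T$ at which
$e^{ct}\|u(t)\|$ equals $\delta$, and after $T$ this function stays
below $\delta$. Replacing $u(t)$ and $g(t)$ by $u(T+t)$ and $g(T+t)$
preserves (\ref{pbm:linear}) and (\ref{est:g}), and changes
(\ref{th:fast}) only by a factor $e^{-\lambda T}$ in $v_{0}$. Thus we
may assume that
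\begin{equation}
u(0)\neq 0,\qquad
\|u(t)\|\leq\delta e^{-ct}\quad\forall t\geq 0.
\label{hp:normalized}
\end{equation}

\step{Existence of a non-zero mode}
Let $a$ be the largest real number such that
\begin{equation}
\|u(t)\|\leq 2\delta e^{-at}\qquad\forall t\geq 0.
\label{defn:a}
\end{equation}
It exists, and $a\geq c$. Indeed the set of admissible exponents is
closed, it contains $c$, and it is bounded from above because
$u(t)\neq 0$ for small $t>0$.

By (\ref{est:g}) and (\ref{defn:a}), we can apply
Lemma~\ref{lemma:linear} with
$$G:=K(2\delta)^{1+r},\qquad b:=(1+r)a,\qquad
\gamma=\gamma_{0}:=(1+r/2)a.$$
The constant in (\ref{th:linear}) is then $\|u(0)\|+G\Phi(a)$, which is
at most $\delta+G\Phi(c)\leq 2\delta$ by (\ref{hp:normalized}) and
(\ref{defn:delta}). In other words,
\begin{equation}
\biggl\|u(t)-\sum_{\mu\leq\gamma_{0}}z_{\mu}e^{-\mu t}\biggr\|\leq
2\delta e^{-\gamma_{0}t}\qquad\forall t\geq 0.
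\label{est:improved}
\end{equation}
Since $\gamma_{0}>a$ and $a$ is maximal, the sum must contain a
non-zero term. Let $\lambda\leq\gamma_{0}$ be the least eigenvalue
with $z_{\lambda}\neq 0$, and set $v_{0}:=z_{\lambda}$. As
$u(t)\to 0$, definition (\ref{defn:z}) shows that $\lambda>0$.

\step{Estimate of the remainder}
From (\ref{est:improved}) we have $\|u(t)\|\leq Ce^{-\lambda t}$, hence
$|g(t)|\leq Ce^{-(1+r)\lambda t}$. We apply Lemma~\ref{lemma:linear}
once more, with $b:=(1+r)\lambda$ and with any exponent $\gamma_{1}$
such that
$$\lambda<\gamma_{1}<\min\{\beta,(1+r)\lambda\}.$$
The limits (\ref{defn:z}) depend only on $u$, they vanish for
$\mu<\lambda$, and there is no eigenvalue in $(\lambda,\gamma_{1}]$.
Therefore (\ref{th:linear}) reads
$$\left\|u(t)-v_{0}e^{-\lambda t}\right\|\leq Ce^{-\gamma_{1}t}
\qquad\forall t\geq 0.$$
Given $\gamma$ as in (\ref{th:fast}), we can choose
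$\gamma_{1}>\gamma$. This proves (\ref{th:fast}), and the
theorem.\qed

\section{Applications}\label{sec:applications}

Since the statement is unchanged, so are its consequences
in~\cite[Section~4]{ggh}. We recall the basic one. Let
$\Omega\subseteq\re^{n}$ be a bounded Lipschitz domain, let $p>0$
satisfy $(n-2)p\leq 2$, and let $H:=L^{2}(\Omega)$. Take as $A$ either
$-\Delta$ with Neumann conditions, or $-\Delta-\lambda_{1}(\Omega)$
with Dirichlet conditions, where $\lambda_{1}(\Omega)$ is the first
Dirichlet eigenvalue.

Both operators are nonnegative with discrete spectrum, and the norm of
$D(A^{1/2})$ is equivalent to that of $H^{1}(\Omega)$. By the
embedding $H^{1}(\Omega)\subseteq L^{2+2p}(\Omega)$, the nonlinear term
$g(t,x):=\pm|u(t,x)|^{p}u(t,x)$ satisfies (\ref{hp:g}) with $q=p$.
Hence, for either sign, each global solution of the corresponding heat
equation which tends to 0 in $H^{1}(\Omega)$ is null, slow, or spectral
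fast.

\end{document}
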